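\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\rf}{\mathfrak{r}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\ubar}[1]{\underline{#1}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\diag}{diag}

\title{On Strong Hitting Sets for Noncommutative Rational Formulas:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arvind, Chatterjee, Ghosal, Mukhopadhyay and Ramya \cite{ACGMR} showed that a conjecture on matrix identities yields subexponential-size hitting sets for noncommutative rational formulas of almost logarithmic inversion height, over every large enough field. Over $\Q$, an unconditional polynomial-size construction is now known \cite{OAI26}. We give a short, self-contained proof of a statement containing both results.
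\begin{itemize}
\item In every characteristic, rational formulas of size $s$ in $n$ variables have a strong hitting set that can be constructed in deterministic $\poly(n,s)$ time. No conjecture and no bound on the inversion height is needed.
\item The new step is a rank bound for $n$ explicit Toeplitz matrices: on them, every invertible linear pencil of size $m$ has nullity at most $2(n+1)m^2$. Its proof counts the roots of one univariate polynomial.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{noncommutative rational formula} over a field $\F$ is a tree whose leaves are scalars or variables $x_1,\ldots,x_n$ and whose other nodes are addition, multiplication and inverse gates. Its \emph{size} is the number of nodes, and its \emph{inversion height} is the depth to which inverses are nested. We evaluate it on tuples $\ubar{p}\in\M_k(\F)^n$ of $k\times k$ matrices, for any $k\geq 1$. The formula is \emph{defined} at $\ubar{p}$ if every inverse gate receives an invertible matrix. It is \emph{nonzero} if it is defined and nonzero at some tuple, which is to say that it represents a nonzero element of the free skew field \cite{Ami66}.

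Hrube\v{s} and Wigderson \cite{HW15} introduced the problem of deciding whether a formula is nonzero, called \emph{rational identity testing} (RIT), and reduced it to testing the invertibility of a linear pencil. This led to deterministic polynomial-time white-box algorithms \cite{GGOW16,IQS18} and to a randomized black-box algorithm \cite{DM17}. A deterministic black-box algorithm has to get past inverse gates that it cannot see, so it is natural to ask for invertible values.

\begin{definition}[\cite{ACGMR}]
A set $\HS$ of matrix tuples is a \emph{strong hitting set} for a class of rational formulas if each nonzero formula of the class is defined and invertible at some tuple of $\HS$.
\end{definition}

\subsection{Derandomization of RIT without a hardness assumption}

The main theorem of \cite{ACGMR} builds such sets from a conjecture going back to Bogdanov and Wee.

\begin{conjecture}[\cite{BW05}]\label{conj:bw}
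An algebraic branching program computing a nonzero polynomial that vanishes on $\M_k(\F)$ must have size $2^{\Omega(k)}$.
\end{conjecture}

\begin{theorem}[\cite{ACGMR}]\label{thm:source}
Assume Conjecture~\ref{conj:bw}, let $\F$ be infinite or sufficiently large, and let $h\leq\beta\log s/\log\log s$ with $0<\beta<1$. Then $n$-variate rational formulas of size $s$ and inversion height $h$ have a strong hitting set whose size and deterministic construction time are
\[
\bigl(snh(\gamma\log s)^{2h+2}\bigr)^{O(h(\gamma\log s)^{2h+2})}
\]
for a constant $\gamma>1$. (For formulas without inverses, read the bound with $h=1$.)
\end{theorem}

We prove the following statement, of which Theorem~\ref{thm:source} is an immediate consequence.

\begin{theorem}\label{thm:main}
Let $\F$ be a field of any characteristic with at least $(2ns)^c$ elements, where $c$ is an absolute constant. In deterministic $\poly(n,s)$ time one can construct a strong hitting set for all $n$-variate rational formulas of size at most $s$ over $\F$. It consists of $\poly(n,s)$ tuples of matrices over $\F$ of dimension $\poly(n,s)$.
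\end{theorem}

As usual, time counts field operations, and the algorithm is given the characteristic and enough distinct elements of $\F$. Over $\Q$ the bit complexity is polynomial as well. Small finite fields are covered in Remark~\ref{rem:small}.

\paragraph{Earlier work.}
Two unconditional constructions over $\Q$ have followed \cite{ACGMR}. Arvind, Chatterjee and Mukhopadhyay \cite{ACM24} reached quasipolynomial size by induction on the inversion height. The closest work is a preprint of OpenAI \cite{OAI26}, which proves Theorem~\ref{thm:main} for $\F=\Q$, together with its version for linear pencils. (A related problem for pencils in characteristic two is considered in \cite{Flags26}.) Our contribution is the proof, and we claim no priority for the polynomial bound.

\subsubsection{Proof Sketch}

The outline is that of \cite{OAI26}. First, the formula is replaced by a linear pencil $L$ of size $m$, as in \cite{HW15}. Second, one finds $d\times d$ matrices, independent of $L$, on which $L$ has nullity less than $d$. Third, these matrices are deformed into a division algebra, where nullities are multiples of $d$, so the nullity drops to zero. This is the rank rounding of Ivanyos, Qiao and Subrahmanyam \cite{IQS17,IQS18}. Finally the parameters are specialized. The difficulty lies in the second step, and that is the step we replace.

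Cut the $N$th roots of unity, where $N=(n+1)d$, into $n+1$ runs of $d$ consecutive powers. Our $i$th matrix takes a polynomial of degree less than $d$, keeps its values on the $i$th run, sets the other values to zero, interpolates, and reduces modulo $t^d$. A kernel vector of $L$ then gives two vectors of polynomials $P$ and $Q$ such that $t^d$ divides $Q$ and, on each run, $Q$ is a constant matrix times $P$. Invertibility of $L$ forces $Q$ to have at least as many independent coordinates as $P$. If $\deg P$ is a little below $d$, the folded Wronskian of all these coordinates has more roots than its degree allows.

Counting roots of a folded Wronskian is the method of Guruswami and Kopparty \cite{GK16}. Chatterjee, Ghosh, Gurjar, Raj and Thierauf \cite{CGGRT26} combined it with a Hall-type condition to place bipartite matching and noncommutative rank in NC; see also \cite{KS26}. Our count is in the same spirit. What we add is a substitution by square matrices to which it applies directly.

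For comparison, the second step of \cite{OAI26} uses weighted reversals of Taylor expansions over the Laurent series field $\Q((t))$. It needs a Wronskian bound on vanishing orders, a lemma on integral bases and reduction modulo $t$, a dimension expansion lemma that compares the vanishing sequences of two reduced spaces, and a passage from expansion to rank. Lemma~\ref{lem:nullity} replaces all four, and it does not need characteristic zero. The surrounding argument also gets shorter. There are two parameters to specialize instead of three. There is no division by an extra matrix to restore the constant term of the pencil. There is no second use of the division algebra to turn a nonzero value of the formula into an invertible one. Of the tools used in \cite{ACGMR} we keep only linear pencils: variable reduction, realization theory, Sch\"utzenberger's theorem, Amitsur's theorem and sparse identity testing are not needed.

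\subsection*{Organization}
Section~\ref{sec:prelim} collects the standard facts on pencils and division algebras, with proofs. Section~\ref{sec:nullity} proves the rank bound, and Section~\ref{sec:hitting} deduces Theorem~\ref{thm:main}. Section~\ref{sec:open} lists two questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $K$ is the algebraic closure of $\F$. The \emph{nullity} of a matrix is the dimension of its kernel. It does not change under field extension.

\subsection{Linear pencils and rational formulas}

A \emph{linear pencil} of size $m$ is an expression $L=A_0+\sum_{i=1}^nA_ix_i$ with $A_i\in\M_m(\F)$. Its value at a matrix tuple $\ubar{p}$ is $L(\ubar{p})=A_0\otimes I+\sum_{i=1}^n A_i\otimes p_i$. We call $L$ \emph{full} if
\[
\dim(A_0W+A_1W+\cdots+A_nW)\geq\dim W\qquad\text{for every subspace }W\subseteq K^m.
\]
This condition characterizes invertibility over the free skew field \cite{FR04}, but we only use the following easy observation.

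\begin{fact}\label{fact:full}
If $L(\ubar{p})$ has nullity less than $k$ for some $\ubar{p}\in\M_k(\F)^n$, then $L$ is full.
\end{fact}

\begin{proof}
Given $W$, put $U=\sum_{i=0}^n A_iW$. The matrix $L(\ubar{p})$ maps $W\otimes K^k$ into $U\otimes K^k$, so its nullity is at least $k(\dim W-\dim U)$. Hence $\dim U\geq\dim W$.
\end{proof}

The next proposition is the construction of \cite[Section~7]{HW15}.

\begin{proposition}\label{prop:pencil}
For each rational formula $\rf$ of size $s$ there is a linear pencil $L$ of size at most $2(s+1)^2$ with the following property. If $\rf$ is defined at $\ubar{p}$, then $L(\ubar{p})$ and $\rf(\ubar{p})$ have the same nullity. Otherwise $L(\ubar{p})$ is singular.
\end{proposition}

\begin{proof}
To each of the $s+1$ nodes $g$ of the formula $\rf^{-1}$ we attach a pencil $L_g$, a scalar row $c_g$ and a scalar column $b_g$:
\[
\begin{array}{c|c|c|c}
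g & L_g & c_g & b_g\\ \hline
\text{leaf } \lambda & \begin{pmatrix}1&-\lambda\\0&1\end{pmatrix} & (1,\,0) & \begin{pmatrix}0\\1\end{pmatrix}\\[3ex]
f+f' & \begin{pmatrix}L_f&0\\0&L_{f'}\end{pmatrix} & (c_f,\,c_{f'}) & \begin{pmatrix}b_f\\b_{f'}\end{pmatrix}\\[3ex]
ff' & \begin{pmatrix}L_f&-b_fc_{f'}\\0&L_{f'}\end{pmatrix} & (c_f,\,0) & \begin{pmatrix}0\\b_{f'}\end{pmatrix}\\[3ex]
f^{-1} & \begin{pmatrix}L_f&b_f\\-c_f&0\end{pmatrix} & (0,\,1) & \begin{pmatrix}0\\1\end{pmatrix}
\end{array}
\]
By induction, at every tuple where $g$ is defined, $L_g$ is invertible and $g=c_gL_g^{-1}b_g$. In the first three cases this is the formula for the inverse of a block triangular matrix. In the last case it holds because the Schur complement of the block $L_f$ is $c_fL_f^{-1}b_f=f$. For the same reason, $L_{f^{-1}}(\ubar{p})$ and $f(\ubar{p})$ have equal nullity whenever $f$ is defined at $\ubar{p}$.

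Let $L$ be the direct sum of all the $L_g$, each of which has size at most $2(s+1)$. If $\rf$ is defined at $\ubar{p}$, then the summand $L_{\rf^{-1}}(\ubar{p})$ has the nullity of $\rf(\ubar{p})$ and the other summands are invertible. If not, then some inverse gate receives a defined but singular input, and its summand is singular.
\end{proof}

\subsection{Rank rounding in a division algebra}\label{sec:rounding}

Let $\zeta\in K$ have multiplicative order $d$. Let $C=\diag(1,\zeta,\ldots,\zeta^{d-1})$, and let $S$ be the cyclic shift $e_j\mapsto e_{j+1\bmod d}$ of the standard basis $e_0,\ldots,e_{d-1}$. For commuting indeterminates $y,z$ put
\[
Y=yC,\qquad Z=zS.
\]
The following lemma is the principle behind the regularity lemma of \cite{IQS17}. It appears with these two matrices in \cite{OAI26}.

\begin{lemma}\label{lem:rounding}
If the $d\times d$ blocks of a block matrix are polynomials in $Y,Z$ over $K$, then its rank over $K(y,z)$ is a multiple of $d$.
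\end{lemma}

\begin{proof}
We have $YZ=\zeta ZY$, $Y^d=y^dI$ and $Z^d=z^dI$. So the span $D$ of the matrices $Y^aZ^b$ over $K(y^d,z^d)$ is a finite-dimensional algebra. After clearing denominators, a nonzero $g\in D$ is a finite sum $\sum_{a,b\geq0} \lambda_{ab}\,y^az^bC^aS^b$ with $\lambda_{ab}\in K$. Take the lexicographically largest $(a,b)$ with $\lambda_{ab}\neq0$. The coefficient of $y^{da}z^{db}$ in $\det g$ is $\det(\lambda_{ab}C^aS^b)\neq0$. Thus multiplication by $g$ is injective on $D$, hence surjective, and $D$ is a division algebra. Gaussian elimination over $D$ now brings the block matrix to a diagonal form whose blocks are $I_d$ or $0$.
\end{proof}

\section{Almost Full Rank on Explicit Toeplitz Matrices}\label{sec:nullity}

Let $N=(n+1)d$ and let $\omega\in K$ have multiplicative order $N$. For $0\leq i\leq n$ define the run $J_i$ and the $d\times d$ matrix $X_i$ by
\begin{equation}\label{eq:X}
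J_i=\{\omega^{id+j}:0\leq j<d\},\qquad
X_i[a,b]=\frac1N\sum_{\alpha\in J_i}\alpha^{\,b-a}\qquad(0\leq a,b<d).
\end{equation}
The runs partition the $N$th roots of unity, so $X_0+X_1+\cdots+X_n=I$. Write $\ubar{X}=(X_1,\ldots,X_n)$.

\begin{lemma}\label{lem:nullity}
Let $L$ be a full linear pencil of size $m$, and let $d>2(n+1)m^2$. Then $L(\ubar{X})$ has nullity at most $2(n+1)m^2$.
\end{lemma}

\begin{proof}
Put $B_0=A_0$ and $B_i=A_0+A_i$ for $i\geq1$, so that $L(\ubar{X})=\sum_{i=0}^nB_i\otimes X_i$. Identify a vector $\sum_{b<d} v_b\otimes e_b$ of $K^m\otimes K^d$ with $P(t)=\sum_{b<d}v_bt^b\in K[t]^m$. Let $\delta=2(n+1)m<d$. The vectors with $\deg P<d-\delta$ form a subspace of codimension $m\delta$, so it suffices to show that this subspace meets the kernel trivially. Suppose that $P\neq0$ lies in both.

\medskip\noindent\emph{Interpolation.}
Let $Q\in K[t]^m$ be the vector of degree less than $N$ with
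\begin{equation}\label{eq:Q}
Q(\alpha)=B_iP(\alpha)\qquad\text{for all }\alpha\in J_i,\ 0\leq i\leq n.
\end{equation}
For $a<d$, Fourier inversion shows that the coefficient of $t^a$ in $Q$ is
\[
\frac1N\sum_{i}\sum_{\alpha\in J_i}\alpha^{-a}B_iP(\alpha)=\sum_{i}\sum_{b}X_i[a,b]\,B_iv_b .
\]
This is the $a$th component of $L(\ubar{X})P=0$. Hence $t^d$ divides $Q$.

\medskip\noindent\emph{Fullness.}
Let $W,U\subseteq K^m$ be the spans of the coefficient vectors of $P$ and of $Q$, and let $w,u$ be their dimensions. Since $\deg P<d=|J_i|$, the values of $P$ on any one run span $W$. So \eqref{eq:Q} gives $B_iW\subseteq U$ for all $i$, and therefore $A_iW\subseteq U$ for all $i$. As $L$ is full, $u\geq w\geq1$.

\medskip\noindent\emph{The folded Wronskian.}
Row rank equals column rank, so the $m$ coordinates of $P$ span a $w$-dimensional space of polynomials. Choose a basis $f_1,\ldots,f_w$ of it consisting of monic polynomials of distinct degrees. Choose $f_{w+1},\ldots,f_r$ in the same way for $Q$, where $r=w+u\leq2m$. The first $w$ degrees are less than $d-\delta$. The last $u$ lie in $[d,N)$, because $t^d$ divides $Q$. Thus all $r$ degrees are distinct and less than $N$. Put
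\[
\Delta(t)=\det\bigl(f_k(\omega^jt)\bigr)_{1\leq k\leq r,\ 0\leq j<r}.
\]
The coefficient of $t^{\sum_k\deg f_k}$ in $\Delta$ is the Vandermonde determinant of the distinct elements $\omega^{\deg f_k}$. Therefore $\Delta\neq0$, and
\begin{equation}\label{eq:degree}
\deg\Delta=\sum_k\deg f_k<w(d-\delta)+uN\leq u(N+d-\delta).
\end{equation}

\medskip\noindent\emph{Counting roots.}
The last $u$ rows are divisible by $t^d$, so $0$ is a root of $\Delta$ of multiplicity at least $ud$. Next let $\alpha$ be one of the first $d-2m$ points of a run $J_i$. Then $\alpha,\omega\alpha,\ldots,\omega^{r-1}\alpha$ all lie in $J_i$. By \eqref{eq:Q}, each $f_k$ with $k>w$ agrees on $J_i$ with a $K$-linear combination of $f_1,\ldots,f_w$. Subtracting the same combination of the first $w$ rows from row $k$ makes that row vanish at $t=\alpha$. Doing this for all $k>w$ shows that $(t-\alpha)^u$ divides $\Delta$. In total $\Delta$ has at least
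\[
ud+u(n+1)(d-2m)=u(N+d-\delta)
\]
roots counted with multiplicity. This contradicts \eqref{eq:degree}.
\end{proof}

\section{Construction of the Strong Hitting Set}\label{sec:hitting}

We first hit linear pencils. Theorem~\ref{thm:main} then follows from Proposition~\ref{prop:pencil}.

\begin{lemma}\label{lem:hitting}
Suppose $\F$ has at least $c'n^4m^7$ elements, where $c'$ is an absolute constant. In deterministic $\poly(n,m)$ time one can construct a set $\HS_{n,m}$ of matrix tuples over $\F$ such that every full $n$-variate linear pencil of size at most $m$ is invertible at one of them.
\end{lemma}

\begin{proof}
Adding an unused variable if necessary, assume that $n+1\neq0$ in $\F$. Let $d$ be the least integer above $2(n+1)m^2$ that is nonzero in $\F$, and let $N=(n+1)d$. Then $K$ has an element $\omega$ of order $N$. Take $X_i$ from \eqref{eq:X}, take $Y,Z$ from Section~\ref{sec:rounding} with $\zeta=\omega^{n+1}$, and define
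\begin{equation}\label{eq:T}
T_i(y,z)=\frac1d\sum_{a,b,j=0}^{d-1}X_i[a,b]\;Z^aY^jZ^{d-b}\qquad(1\leq i\leq n).
\end{equation}
Since $\frac1d\sum_jC^j=e_0e_0^{\mathsf T}$ and $S^ae_0e_0^{\mathsf T}S^{d-b}=e_ae_b^{\mathsf T}$, we have $T_i(1,1)=X_i$.

Let $L$ be a full pencil of size at most $m$. Specializing $y$ and $z$ cannot increase rank, so by Lemma~\ref{lem:nullity} the nullity of $L(\ubar{T})$ over $K(y,z)$ is less than $d$. By Lemma~\ref{lem:rounding} it is a multiple of $d$. Hence
\begin{equation}\label{eq:nonzero}
\det L(\ubar{T})\neq0\quad\text{in }K[y,z],\text{ for every choice of }\omega\text{ of order }N.
\end{equation}

It remains to bring the entries into $\F$. Read the exponents of $\omega$ modulo $N$. Then \eqref{eq:X} and \eqref{eq:T} express each entry of $T_i$ as a polynomial in $\omega,y,z$ over the prime field, and this polynomial does not depend on the choice of $\omega$. Substitute for $\omega$ the companion matrix $\Omega$ of the $N$th cyclotomic polynomial. This gives matrices $\widehat T_i$ over $\F[y,z]$ of dimension $\ell=d\varphi(N)$. Since $N\neq0$ in $\F$, the matrix $\Omega$ is diagonalizable over $K$ and its eigenvalues are the elements of order $N$. So the tuple $\ubar{\widehat T}$ is simultaneously similar to the direct sum of the tuples $\ubar{T}$ over all choices of $\omega$. By \eqref{eq:nonzero}, $\det L(\ubar{\widehat T})$ is a nonzero polynomial.

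This polynomial has degree less than $2dm\ell=O(n^4m^7)$ in each of $y$ and $z$. Fix any $\Gamma\subseteq\F$ of size $2dm\ell$. The polynomial cannot vanish on all of $\Gamma\times\Gamma$, so we may take
\[
\HS_{n,m}=\bigl\{\bigl(\widehat T_1(\eta,\theta),\ldots,\widehat T_n(\eta,\theta)\bigr):\eta,\theta\in\Gamma\bigr\}.
\]
The numbers $d,N,\ell$ and $|\Gamma|$ are polynomial in $n$ and $m$, and \eqref{eq:X} and \eqref{eq:T} produce the set in polynomially many operations. Over $\Q$, take $\Gamma=\{1,\ldots,2dm\ell\}$. The entries of $\Omega$ are integers of absolute value at most $2^N$, and only powers below $N$ are used, so all numbers have polynomial bit length.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
Take $\HS_{n,m}$ with $m=2(s+1)^2$. Let $\rf$ be a nonzero formula of size at most $s$, and let $L$ be its pencil from Proposition~\ref{prop:pencil}. At some tuple $\ubar{p}$ of $k\times k$ matrices, $\rf(\ubar{p})$ is defined and nonzero, so it has nullity less than $k$. The same then holds for $L(\ubar{p})$, and $L$ is full by Fact~\ref{fact:full}. By Lemma~\ref{lem:hitting}, $L(\ubar{q})$ is invertible for some $\ubar{q}\in\HS_{n,m}$. By Proposition~\ref{prop:pencil} again, $\rf$ is defined at $\ubar{q}$ and $\rf(\ubar{q})$ is invertible.
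\qed

\begin{remark}\label{rem:small}
The assumption on $|\F|$ can be dropped. If $\F$ is too small, find a large enough extension of polynomial size by exhaustive search, and build the hitting set there. Then replace each entry by the matrix over $\F$ of multiplication by that entry. This replacement is a homomorphism of $\F$-algebras, so it keeps $L(\ubar{q})$ invertible.
\end{remark}

\section{Future Directions}\label{sec:open}

\begin{itemize}
\item Our argument bypasses Conjecture~\ref{conj:bw} and does not prove it. Although Theorem~\ref{thm:source} asserts only size and time bounds, its proof in \cite{ACGMR} gives matrices of polylogarithmic dimension when $h$ is constant, whereas ours have polynomial dimension. Can such small dimension be achieved unconditionally?
\item Over a large field, a full pencil of size $m$ is invertible on some matrices of dimension $O(m)$ \cite{DM17}. Is there an explicit polynomial-size hitting set of that dimension?
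\end{itemize}

\end{document}
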